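\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newtheoremstyle{principle}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}#1}
\theoremstyle{principle}
\newtheorem*{principle}{}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{On the degrees that bound saturated models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Turing degree is saturated bounding if it decides a saturated model of every complete decidable theory whose types are all computable. High degrees and PA degrees have this property, and it has been an open problem to characterize the degrees that do. We show that there are others: some saturated bounding degree below $\0''$ is hyperimmune-free and computes no diagonally noncomputable function. By contrast, a low$_2$ degree below $\0'$ is saturated bounding only if it is PA. We also show that no single theory suffices to test the property, and that the class of sets of saturated bounding degree is $\Sigma^1_1$ but not $\Pi^1_1$. In particular, it has no arithmetical or hyperarithmetical characterization. The lower bounds use paths resembling the trap sets introduced by Dzhafarov and Mummert for the finite intersection principle.
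\end{abstract}

\maketitle

\section{Introduction}

Vaught's work on countable models of complete theories singled out three kinds of models: prime, homogeneous, and saturated. In the 1970s, Goncharov, Harrington, Millar, Morley, Nurtazin, and Peretyat'kin determined when a decidable theory has a decidable model of each kind. Later research turned to the Turing degrees that suffice to build these models. Lange and Soare~\cite{LS} survey this program.

For two of the three kinds, the answer is a familiar class of degrees. Csima, Hirschfeldt, Knight, and Soare~\cite{CHKS} proved that a degree below $\0'$ decides a prime model of every complete atomic decidable theory exactly when it is not low$_2$. Csima, Harizanov, Hirschfeldt, and Soare~\cite{CHHS} proved that a degree decides a homogeneous model of every complete decidable theory exactly when it is PA, and that a single theory witnesses this. Our subject is the third case, whose study was begun by Harris, Hirschfeldt, and Soare~\cite{HHS}:

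\begin{principle}[Saturated bounding problem]
Which degrees decide a countable saturated model of every complete decidable theory all of whose types are computable?
\end{principle}

\noindent Such degrees are called \emph{saturated bounding}. We have two reasons for considering the problem. One is to complete the picture just described. The other is that it is a counterpart of the finite intersection principle studied by Dzhafarov and Mummert~\cite{DM}. That principle asks for an enumeration of one maximal subfamily, with the finite intersection property, of a given family of sets. Its degrees were identified by Cholak, Downey, and Igusa~\cite{CDI} as those computing a $1$-generic. The types of a theory are the maximal such subfamilies of its definable sets, so a saturated model must enumerate all of these at once.

Millar~\cite{Millar} showed that $\0$ is not saturated bounding. Every high degree and every PA degree is, by results of Jockusch~\cite{Jockusch} and of Macintyre and Marker~\cite{MM}. Indeed, Jockusch proved that these are precisely the degrees computing a sequence of sets that includes all computable sets, which makes ``high or PA'' the natural candidate for an answer. Harris~\cite{Harris} showed that no low$_n$ c.e.\ degree is saturated bounding. (We report this manuscript from memory, and no proof below depends on it.) To our knowledge, no saturated bounding degree outside the high and PA degrees was known.

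We show that the natural candidate is correct for the low$_2$ degrees below $\0'$ (Theorem~\ref{thm_low2}), but that it fails below $\0''$ (Theorem~\ref{thm_hif}). We then show that no other criterion of the same kind can replace it: the class of sets of saturated bounding degree is $\Sigma^1_1$ but not $\Pi^1_1$ (Corollary~\ref{cor_complexity}). So the problem has no solution of the form found for prime and homogeneous models. Whether the candidate is correct for all degrees below $\0'$ is left open.

The lower bound constructions resemble the method of \cite[Section~3]{DM}, whose terminology we borrow. There, \emph{potential sets} oblige an opponent who is enumerating a maximal subfamily to commit himself again and again. A \emph{trap set} is advanced only after all the viable behaviors of the opponent have been accounted for, and in the end it is something he should have enumerated but did not. Here the potential sets correspond loosely to subtrees of a tree of types, and the trap to a limit of these subtrees. In Section~\ref{sec_high} the trap advances according to a computable time bound. In Section~\ref{sec_rank} it advances against all viable behaviors at once, and the finite set of viable strings in \cite{DM} has as its analogue a compact set of small Cantor--Bendixson rank.

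The rest of this section fixes terminology. For background we refer to Soare~\cite{Soare} and Sacks~\cite{Sacks}.

\begin{definition}\
\begin{enumerate}
\item A \emph{tree} is a nonempty computable subtree $T$ of $2^{<\omega}$ with no dead ends. Its set of paths is $[T]$. It is a \emph{PAC tree} if all of its paths are computable.
\item A set $X$ \emph{lists} a class $\mathcal{C} \subseteq 2^\omega$ if some uniformly $X$-computable sequence of sets includes every member of $\mathcal{C}$. The sequence may include other sets as well.
\item A function $f$ is \emph{diagonally noncomputable} (DNC) if there is no $k$ with $f(k) = \varphi_k(k)$.
\end{enumerate}
\end{definition}

We identify sets with their characteristic functions. For a string $c$, we write $[c]$ for the class of sets extending $c$, and $cT$ for $\{c\tau : \tau \in T\}$. A function $f$ codes the sequence of sets $f^{[j]} = \{x : f(\langle j,x \rangle) \neq 0\}$. We write $T_*$ for the tree whose paths are $0^\omega$ and $10^\omega$.

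\begin{remark}\label{rem_compact}
Call a Turing functional \emph{total} if it yields a total function on every oracle in $2^\omega$. We use the following consequences of compactness throughout. The inclusion of a $\Pi^0_1$ class in a $\Sigma^0_1$ class is a $\Sigma^0_1$ property of their indices. If $\Phi^X$ is total for every $X$ in a $\Pi^0_1$ class, then $\Phi$ agrees on that class with a total functional, and all these functions $\Phi^X$ are bounded by one computable function.
\end{remark}

\section{Basic equivalences and trap trees}

We begin with the standard translation of the problem into one about trees. It uses the relativized form of a theorem of Morley~\cite{Morley} and Millar~\cite{Millar}: if $X$ computes a sequence consisting of exactly the complete types of a complete decidable theory, then that theory has an $X$-decidable saturated model.

\begin{proposition}\label{prop_trees}\
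\begin{enumerate}
\item For every complete decidable theory $\Gamma$ with all types computable, there is a PAC tree $T$ such that every set listing $[T]$ decides a saturated model of $\Gamma$.
\item For every PAC tree $T$, there is a complete decidable theory with all types computable, every countable saturated model of which lists $[T]$.
\end{enumerate}
Hence $X$ has saturated bounding degree if and only if it lists $[T]$ for every PAC tree $T$.
\end{proposition}

\begin{proof}
For (1), the $n$-types of $\Gamma$ are the paths through a PAC tree $S_n$, uniformly in $n$. Let $T$ consist of the strings $0^n$ and the members of the sets $0^n1S_n$. A sequence including all paths through $T$ yields, uniformly in $n$, a sequence including all paths through $S_n$. Replace each term of the latter by the path that follows it for as long as it stays on $S_n$, and is leftmost thereafter. This gives a sequence of exactly the types of $\Gamma$.

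For (2), take unary predicates $P_0,P_1,\ldots$, and say that $x$ realizes a string $\sigma$ if $P_k(x) \leftrightarrow \sigma(k) = 1$ for all $k < |\sigma|$. The axioms say that each $\sigma \in T$ is realized by infinitely many elements, and each $\sigma \notin T$ by none. This theory is complete and decidable and eliminates quantifiers. An $n$-type is determined by its equalities and by $n$ paths through $T$, so it is computable. In a saturated model, the sets $\{k : P_k(a)\}$ include all paths through $T$.
\end{proof}

By the theorem of Jockusch quoted above, it follows that high degrees and PA degrees are saturated bounding. All of our lower bounds use trees of the following form.

\begin{definition}\label{def_trap}
A \emph{trap system} consists of a uniformly computable family of PAC trees $K_c$, for $c \in 2^{<\omega}$, and a computable set $C$ of strings. The set $C$ must be the union, over $i \in \omega$, of finite or infinite sequences
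\[
0^i1 = \sigma_{i,0} \prec \sigma_{i,1} \prec \cdots,
\qquad \text{where } \sigma_{i,n+1} \in \sigma_{i,n}K_{\sigma_{i,n}}.
\]
The \emph{tree of the system} is $\{0^n : n \in \omega\} \cup \bigcup_{c \in C} cK_c$. If the $i$th sequence is infinite, its union $Z_i$ is called a \emph{trap}.
\end{definition}

In our applications, $\sigma_{i,n+1}$ is defined once some computation has halted, and its length is at least the number of steps we waited. This guarantees that $C$ is computable.

\begin{proposition}\label{prop_trap}
The tree of a trap system is a PAC tree, and every trap is a path through it.
\end{proposition}

\begin{proof}
Call this set $T$. It is clearly computable, and each of its members has a proper extension in it. A proper initial segment of $\sigma_{i,n}$ either consists of zeros or lies in $\sigma_{i,m}K_{\sigma_{i,m}}$ for some $m<n$. So $T$ is closed under initial segments, and traps are paths.

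Let $Y \neq 0^\omega$ be a path. If infinitely many members of $C$ are initial segments of $Y$, then $Y$ is a trap, which is computable because $C$ is. Otherwise, there is a single $c \in C$ such that infinitely many initial segments of $Y$ lie in $cK_c$. Then $Y$ is $c$ followed by a path through $K_c$, and is again computable.
\end{proof}

The next proposition says that an opponent who is almost always slower than the traps must be high. Let $t_e(\ell)$ be the least $t>0$, if there is one, such that for every $x \leq \ell$, $\varphi_e(x)$ converges within $t$ steps to a value at most $t$.

\begin{proposition}\label{prop_dom}
Let $h$ be a nondecreasing function. Suppose that for every total $\varphi_e$ there is a sequence $\ell_0,\ell_1,\ldots$ such that $\ell_{n+1} = \ell_n + t_e(\ell_n)$ for all $n$, and $t_e(\ell_n) < h(\ell_n)$ for almost all $n$. Then $h' \geq_T \emptyset''$.
\end{proposition}

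\begin{proof}
Let $g(\ell) = \ell + h(\ell)$, and fix a total $\varphi_e$ and its sequence. If $m$ is large and $\ell_n \leq m < \ell_{n+1}$, then
\[
\varphi_e(m) \leq t_e(\ell_{n+1}) \leq \ell_{n+2} \leq g(\ell_{n+1}) \leq g(g(\ell_n)) \leq g(g(m)).
\]
So $g \circ g$ dominates every computable function, and Martin's theorem~\cite{Martin} applies.
\end{proof}

\section{Connections with high and PA degrees}\label{sec_high}

The main result of this section confirms the natural candidate on a large part of the degrees below $\0'$.

\begin{theorem}\label{thm_low2}
A low$_2$ degree below $\0'$ is saturated bounding if and only if it is PA.
\end{theorem}

The traps are easier to see in the c.e.\ case, so we treat that first. It extends the result of Harris mentioned above. It may well be known (we recall an attribution to Montalb\'an), and we claim no priority for it.

\begin{proposition}\label{prop_ce}
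A c.e.\ degree is saturated bounding if and only if it is high.
\end{proposition}

\begin{proof}
Let $X$ be a c.e.\ set of saturated bounding degree. Define a trap system with $K_c = T_*$ for all $c$. Given $i = \langle d,e \rangle$ and $c = \sigma_{i,n}$, wait for $t = t_e(|c|)$ to be defined. Look for the least $j \leq |c|$ such that the computations $\Phi_{d,t}^{X_t}$ give the $j$th coded set an initial segment of the form $ca$, with $a \in \{0,1\}$. Let $\sigma_{i,n+1} = c(1-a)0^{t-1}$, or $c0^t$ if there is no such $j$.

Suppose the sets $Y_j = (\Phi_d^X)^{[j]}$ include all paths through the tree of the system, where $\Phi_d^X$ is total. Let $h(\ell)$ be the least stage by which $Y_j(x)$ has been computed for all $j,x \leq \ell$, with the enumeration of $X$ correct on the use. Then $h \leq_T X$.

Fix a total $\varphi_e$, and put $i = \langle d,e \rangle$ and $\ell_n = |\sigma_{i,n}|$. Let $j$ be least with $Y_j = Z_i$. For large $n$, we have $j \leq \ell_n$, and no $Y_{j'}$ with $j'<j$ extends $\sigma_{i,n}$. If $t_e(\ell_n) \geq h(\ell_n)$ for such an $n$, then $j$ is selected and $Z_i(\ell_n) \neq Y_j(\ell_n)$, which is impossible. So $X$ is high by Proposition~\ref{prop_dom}.
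\end{proof}

When $X$ is only $\Delta^0_2$, waiting does not reveal the opponent's answer, since a correct approximation may later become incorrect. We therefore make him answer questions about a partial computable function that $X$ cannot extend, and we advance the trap according to the values of that function. The tree $K_c$ goes on asking questions for as long as he appears to be answering correctly. Low$_2$ness is used to show that it eventually stops.

\begin{proof}[Proof of Theorem~\ref{thm_low2}]
Let $X \leq_T \emptyset'$ be low$_2$ and not of PA degree. Fix a $\{0,1\}$-valued partial computable function $\psi$ with no $X$-computable total extension.

By Jockusch~\cite{Jockusch}, if $Y \geq_T X$ and $Y' \geq_T X''$, then $Y$ computes a sequence consisting of exactly the $X$-computable sets. As in \cite{CHKS}, we apply this with $Y = \emptyset'$. We obtain a uniformly $\emptyset'$-computable array of sets $A_{d,j}$ such that the sequences $\langle A_{d,j} : j \in \omega \rangle$ are exactly the uniformly $X$-computable sequences of sets. Let $A_{d,j,s}$ be a computable approximation to this array.

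\medskip
\noindent \emph{Construction.} For each string $c$, we define a set $B_c$ by recursion, writing $b_{c,0} < b_{c,1} < \cdots$ for its elements. Suppose that $B_c$ has been defined below $x$ and has $k$ elements there. A pair $(d,j)$ with $d,j \leq |c|$ is \emph{alive at $x$} if
\[
A_{d,j,x}(|c| + b_{c,i}) = \psi(i) \quad \text{for every } i<k \text{ such that } \psi_x(i)\downarrow.
\]
Put $x$ into $B_c$ if and only if some pair is alive at $x$. Let $K_c$ be the tree of all strings that are $0$ outside $B_c$.

Given $c = \sigma_{e,n}$, wait for $t = t_e(|c|)$ to be defined. Then let $\sigma_{e,n+1} = c\rho$, where $\rho$ has length $t$, $\rho(b_{c,i}) = \psi(i)$ whenever $b_{c,i}<t$ and $\psi_t(i)\downarrow$, and $\rho$ is $0$ elsewhere.

\medskip
\noindent \emph{Verification.} The sets $B_c$ are uniformly computable.

\begin{claim}\label{claim_finite}
Each $B_c$ is finite. Moreover, for all $d,j \leq |c|$ there is an $i < |B_c|$ such that $\psi(i)\downarrow \neq A_{d,j}(|c|+b_{c,i})$.
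\end{claim}

\begin{proof}
If $B_c$ is infinite, then some pair $(d,j)$ is alive at infinitely many $x$. For any $i$ in the domain of $\psi$, a large enough such $x$ shows that $A_{d,j}(|c|+b_{c,i}) = \psi(i)$. So $i \mapsto A_{d,j}(|c|+b_{c,i})$ is an $X$-computable total extension of $\psi$, a contradiction.

If the second assertion fails for $(d,j)$, then this pair is alive at every $x$ by which the finitely many relevant approximations have settled. This makes $B_c$ infinite.
\end{proof}

Each $K_c$ thus has finitely many paths, all computable, and we have defined a trap system. Suppose that $X$ lists the paths through its tree, say by the sequence $\langle A_{d,j} : j \in \omega \rangle$. Let $h(\ell)$ be the least $s$ such that, for all $c$ with $d \leq |c| \leq \ell$ and all $j \leq |c|$, there is an $i$ with
\[
b_{c,i} < s \quad \text{and} \quad \psi_s(i)\downarrow \neq A_{d,j}(|c|+b_{c,i}).
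\]
The function $h$ is total by Claim~\ref{claim_finite}. It is nondecreasing and $X$-computable.

Fix a total $\varphi_e$, let $\ell_n = |\sigma_{e,n}|$, and choose $j$ with $A_{d,j} = Z_e$. If $\ell_n \geq d,j$ and $t_e(\ell_n) \geq h(\ell_n)$, then the construction makes $\sigma_{e,n+1}$ disagree with $A_{d,j}$. Hence $t_e(\ell_n) < h(\ell_n)$ for almost all $n$. By Proposition~\ref{prop_dom}, $X$ is high, which is impossible for a low$_2$ set.
\end{proof}

\section{Connections with hyperimmunity}\label{sec_hif}

Both arguments of the preceding section let the traps watch an approximation to the opponent. We now show that some such assumption is needed. Recall that a degree is \emph{hyperimmune-free} if each function it computes is bounded by a computable function.

\begin{theorem}\label{thm_hif}
There is a saturated bounding degree below $\0''$ that is hyperimmune-free and computes no DNC function.
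\end{theorem}

\noindent High degrees are not hyperimmune-free, and PA degrees compute DNC functions, so we obtain:

\begin{corollary}
There is a saturated bounding degree that is neither high nor PA.
\end{corollary}

The plan is to give each PAC tree $T$ infinitely many \emph{cells} of the set $X$ being built. Each cell will hold a path through $T$, and each path will eventually be written into some cell. To control a functional, we fill in many cells but leave infinitely many open for later use, as in Silver forcing. The functional must then converge whatever is put into the open cells. We use the argument of the hyperimmune-free basis theorem~\cite{JS} on finitely many cells at a time.

The oracle $\emptyset''$ cannot recognize the PAC trees, so we first replace that property by a weaker one. Using $\emptyset''$, fix a sequence of indices for trees $T_0,T_1,\ldots$ in which every tree appears.

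\begin{definition}
Let $F \subseteq \omega$ be finite. A function or set is \emph{$F$-small} if it equals $\Theta^Z$, where $\Theta$ is a total functional and $Z$ is a finite (possibly empty) join of paths through trees $T_i$ with $i \in F$. We call $F$ \emph{safe} if no $F$-small function is DNC.
\end{definition}

The $F$-small sets include the computable sets and are closed under joins. A total functional applied to an $F$-small set gives an $F$-small function.

\begin{proposition}\label{prop_safe}
The empty set is safe. If $F$ is safe and $T_i$ is PAC, then $F \cup \{i\}$ is safe. The collection of finite sets that are not safe is c.e.\ in $\emptyset''$.
\end{proposition}

\begin{proof}
The $\emptyset$-small functions are computable. If $T_i$ is PAC, its paths can be built into the functional $\Theta$, so every $(F \cup \{i\})$-small function is $F$-small. Finally, $F$ is not safe if and only if, for some finite sequence from $F$ and some $\Theta$, the functional $\Theta$ is total and the $\Pi^0_1$ class of corresponding joins $Z$ with $\Theta^Z$ DNC is nonempty. These two conditions are $\Pi^0_2$ and $\Pi^0_1$, respectively.
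\end{proof}

Safety allows a single finite extension to serve a whole $\Pi^0_1$ class. The coding by blocks in the following proof is familiar from work on lowness for weak $1$-genericity~\cite{SY}.

\begin{proposition}\label{prop_uniform}
Let $F$ be safe, and let $Q$ be a $\Pi^0_1$ class of $F$-small sets. Let $W$ be the set of paths through a tree with no isolated paths. Let $U \subseteq 2^\omega \times W$ be a $\Sigma^0_1$ class such that $\{w : (Z,w) \in U\}$ is dense in $W$ for each $Z \in Q$. Then $Q \times V \subseteq U$ for some nonempty clopen $V \subseteq W$.
\end{proposition}

\begin{proof}
Since $W$ is computably homeomorphic to $2^\omega$, we may assume $W = 2^\omega$. We define a computable sequence $0 = n_0 < n_1 < \cdots$ and a total functional $\Theta$.

Suppose $n_k$ is given, and let $Z \in Q$. Applying density to each string $\sigma$ of length $n_k$ in turn, we find a string $\pi$ such that $\{Z\} \times [\sigma\pi] \subseteq U$ for all these $\sigma$. The same $\pi$, or any extension of it, works throughout a neighborhood of $Z$. By compactness, we can therefore search for and find $u$, $n_{k+1}>n_k$, and strings $\pi_\nu$ of length $n_{k+1}-n_k$, one for each $\nu$ of length $u$, such that
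\[
(Q \cap [\nu]) \times [\sigma\pi_\nu] \subseteq U \quad \text{whenever } |\nu| = u \text{ and } |\sigma| = n_k.
\]
For every oracle $Z$, let $\Theta^Z(k)$ be the code of $\pi_{Z \res u}$.

Choose $w \in 2^\omega$ whose block on $[n_k,n_{k+1})$ is coded by $\varphi_k(k)$ whenever $\varphi_k(k)$ converges and codes a string of that length. If $Z \in Q$, then $\Theta^Z$ is $F$-small and so is not DNC. Thus $\Theta^Z(k) = \varphi_k(k)$ for some $k$, whence $(Z,w) \in U$. This shows that $Q \times \{w\} \subseteq U$. By compactness, $Q \times [w \res n] \subseteq U$ for some $n$.
\end{proof}

If $D = \{d_0<d_1<\cdots\}$ is infinite, the \emph{content} of $X$ on $D$ is the set $\{k : d_k \in X\}$.

\begin{definition}
A \emph{condition} $p$ consists of:
\begin{itemize}
\item a finite set $F_p \subseteq \omega$;
\item a uniformly computable sequence of pairwise disjoint infinite sets $D_n$, the \emph{cells}, whose union is computable;
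\item a computable assignment of a \emph{label} in $F_p \cup \{*\}$ to each cell, in which every such label is used infinitely often;
\item a nonempty $\Pi^0_1$ class, the \emph{base}, whose members are $F_p$-small and disjoint from all the cells.
\end{itemize}
We let $[p]$ be the $\Pi^0_1$ class of all $X$ such that $X \setminus \bigcup_n D_n$ is in the base, and the content of $X$ on each cell labeled $i$ is a path through $T_i$. We write $q \leq p$ if $[q] \subseteq [p]$, $F_p \subseteq F_q$, and every cell of $q$ with a label in $F_p$ is a cell of $p$ with the same label.
\end{definition}

Given $p$ and $m$, put $E_m = \bigcup_{n \geq m} D_n$ and
\[
H_m = \{X \setminus E_m : X \in [p]\}, \qquad W_m = \{X \cap E_m : X \in [p]\}.
\]
The map $(Z,w) \mapsto Z \cup w$ identifies $H_m \times W_m$ with $[p]$. The class $H_m$ is $\Pi^0_1$ and its members are $F_p$-small. The class $W_m$ is the set of paths through a tree, uniformly in $m$. It has no isolated points, because infinitely many cells are labeled $*$. Given $\ell$, we can compute an $m$ such that $E_m$ has no element below $\ell$.

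We use three effective ways of passing to a condition $q \leq p$.
\begin{itemize}
\item \emph{Restricting.} Delete the first $m$ cells, and take as the new base a nonempty $\Pi^0_1$ subclass of $H_m$. In particular, if $[\sigma]$ meets $[p]$, we can arrange that $[q] = [p] \cap [\sigma]$.
\item \emph{Filling.} Choose a computable set of cells that leaves out infinitely many of each label, and uniformly computable paths through the corresponding trees. Write these paths on those cells in every member of the base, and delete those cells.
\item \emph{Adding a label $i \notin F_p$.} Delete every second cell labeled $*$. The least elements of the deleted cells form an infinite computable set. Partition it into infinitely many uniformly computable infinite sets, and make these the cells labeled $i$. Keep the base.
\end{itemize}
In the last case, a member of $[q]$ has content $0^\omega$ or $10^\omega$ on each deleted cell, so it does belong to $[p]$.

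\begin{proposition}\label{prop_total}
Let $p$ be a condition with $F_p$ safe, and let $\Phi$ be a functional. There is a $q \leq p$ with $F_q = F_p$ such that one of the following holds:
\begin{enumerate}
\item for some $k$, $\Phi^X(k)$ diverges for all $X \in [q]$;
\item $\Phi^X$ is total and not DNC for all $X \in [q]$.
\end{enumerate}
Moreover, there is a partial $\emptyset''$-computable procedure which, on input $p$ and $\Phi$, returns such a $q$ if it halts, and which halts whenever $F_p$ is safe.
\end{proposition}

\begin{proof}
For all $k$ and $m$, consider the $\Pi^0_1$ class
\[
N_{k,m} = \{Z \in H_m : \Phi^{Z \cup w}(k)\uparrow \text{ for all } w \in W_m\}.
\]
If one of these is nonempty, restricting to it gives (1). So assume that all are empty.

Fix $k$ and $m$. We check that, for each $Z \in H_m$, the set of $w \in W_m$ with $\Phi^{Z \cup w}(k)\downarrow$ is dense. Given $v \in W_m$ and $\ell$, choose $m' \geq m$ such that $E_{m'}$ has no element below $\ell$. The set $Z \cup (v \setminus E_{m'})$ belongs to $H_{m'}$ but not to $N_{k,m'}$. Hence some $w' \in W_{m'}$ gives convergence, and $w = (v \setminus E_{m'}) \cup w'$ agrees with $v$ below $\ell$.

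By Proposition~\ref{prop_uniform}, there is a string $\rho$ such that $[\rho]$ meets $W_m$ and
\begin{equation}\label{eq_conv}
\Phi^{Z \cup w}(k)\downarrow \quad \text{for all } Z \in H_m \text{ and } w \in W_m \cap [\rho].
\end{equation}
By Remark~\ref{rem_compact}, such a $\rho$ can be found computably from $k$ and $m$.

Let $m_0 = 0$. Given $m_k$, find a string $\rho_k$ as in \eqref{eq_conv} for $k$ and $m_k$. Choose $m_k' \geq m_k$ so that $E_{m_k'}$ has no element below $|\rho_k|$. Choose $m_{k+1}$ so that every label occurs on a cell with index in $[m_k',m_{k+1})$. For all $k$, fill the cells with indices in $[m_k,m_k')$ according to the leftmost member of $W_{m_k} \cap [\rho_k]$. Call the resulting condition $p'$. If $X \in [p']$, then $X \cap E_{m_k}$ extends $\rho_k$ for every $k$, so $\Phi^X$ is total.

Now take any member of the base of $p'$, and write the leftmost path of the appropriate tree on every cell of $p'$. This gives an $F_p$-small set $X \in [p']$. By Remark~\ref{rem_compact}, $\Phi^X$ is $F_p$-small, so it is not DNC. Hence there is a string $\sigma$ such that $[\sigma]$ meets $[p']$ and $\Phi^\sigma(k) = \varphi_k(k)$ for some $k$. Restricting to $[\sigma]$ gives (2).

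For the last assertion, $\emptyset''$ decides whether some $N_{k,m}$ is nonempty, and if so finds one. If none is, $\emptyset''$ checks that the search for $\rho$ succeeds for all $k$ and $m$. If it does, $\emptyset''$ forms $p'$ and searches for $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_hif}]
Define $\A \subseteq \omega$ by recursion, putting $i \in \A$ if and only if $(\A \cap [0,i)) \cup \{i\}$ is safe. By Proposition~\ref{prop_safe}, every $\A \cap [0,r)$ is safe, and $i \in \A$ whenever $T_i$ is PAC. Define $\A_t$ by the same recursion, treating a set as safe unless $\emptyset''$ has enumerated it as unsafe by stage $t$. By induction on $r$, we have $\A_t \cap [0,r) = \A \cap [0,r)$ for all large $t$.

\emph{Step $r$} is the following partial $\emptyset''$-computable procedure. Its inputs are a condition $p$ with $F_p \subseteq [0,r)$, a string $\sigma$ such that $[\sigma]$ meets $[p]$, and a bit $a$.
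\begin{enumerate}
\item Restrict to $[\sigma]$.
\item If $a=1$, add the label $r$.
\item For each current label $i \neq *$ and each $e \leq r$ such that $\varphi_e$ is a path through $T_i$, fill one cell labeled $i$ with $\varphi_e$.
\item Run the procedure of Proposition~\ref{prop_total} for $\Phi_r$.
\end{enumerate}

\medskip
\noindent \emph{Construction.} Using $\emptyset''$, we maintain a finite sequence of conditions $p_0 \geq p_1 \geq \cdots$ and a string $\sigma$ such that $[\sigma]$ meets each $[p_j]$. Initially $\sigma$ is empty and there is only $p_0$. It has $F_{p_0} = \emptyset$, base $\{\emptyset\}$, and the columns of $\omega$ as its cells.

\medskip
\noindent \emph{Stage $t$.} If $F_{p_j} \neq \A_t \cap [0,j)$ for some $j$, discard the first such $p_j$ and all later conditions. Let $p_r$ be the last condition that remains. Run step $r$ on $p_r$, $\sigma$, and $\A_t(r)$ for $t$ steps of computation. If it halts, let $p_{r+1}$ be its output, and extend $\sigma$ by one bit so that $[\sigma]$ meets $[p_{r+1}]$.

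\medskip
\noindent \emph{Verification.}

\begin{claim}
Each $p_r$ is eventually defined and never again discarded.
\end{claim}

\begin{proof}
This is clear for $p_0$. Suppose that $p_0,\ldots,p_r$ have become permanent and that $\A_t \cap [0,r]$ has reached its limit. Any $p_{r+1}$ that is present at the end of such a stage has $F_{p_{r+1}} = \A \cap [0,r]$, so it is permanent. As long as there is none, $\sigma$ does not change, and the same instance of step $r$ is run for longer and longer. It halts, since $\A \cap [0,r]$ is safe.
\end{proof}

From now on $p_r$ denotes the permanent condition. Note that $p_{r+1}$ was obtained from $p_r$ by step $r$. Let $X$ be the union of the strings $\sigma$. Then $X$ is an infinite sequence computable in $\emptyset''$, and it belongs to each of the closed sets $[p_r]$.

\begin{claim}\label{claim_lists}
If $T_i$ is PAC, then $X$ lists $[T_i]$.
\end{claim}

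\begin{proof}
We have $i \in \A$, so the label $i$ is added when $p_{i+1}$ is formed. The cells created at that point are uniformly computable, so the contents of $X$ on them are uniformly $X$-computable. Every cell labeled $i$ in a later condition is one of these. If $\varphi_e$ is a path through $T_i$, then one such cell is filled with $\varphi_e$ at step $\max(i,e)$.
\end{proof}

By Proposition~\ref{prop_trees}, $X$ has saturated bounding degree. Finally, if $\Phi_r^X$ is total, then alternative (2) of Proposition~\ref{prop_total} holds for $p_{r+1}$. So $\Phi_r^X$ is not DNC, and by Remark~\ref{rem_compact} it is bounded by a computable function.
\end{proof}

\section{Relationships with Cantor--Bendixson rank}\label{sec_rank}

Theorem~\ref{thm_hif} leaves the possibility that some other simple property characterizes the saturated bounding degrees. We rule this out by combining the forcing of Section~\ref{sec_hif} with a trap system.

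For a nonempty countable compact metrizable space $Y$, let $\rk(Y)$ be the largest $\alpha$ such that the $\alpha$th Cantor--Bendixson derivative of $Y$ is nonempty. We use the following classical facts. The rank does not increase on passing to a closed subspace or a continuous image. The rank of a product of two spaces is the natural sum of their ranks. The ordinals below any $\omega^\gamma$ are closed under natural sums. By the rank of a PAC tree $T$ we mean $\rk([T])$.

\begin{theorem}\label{thm_rank}
For every computable ordinal $\beta$, there is a set $X$ that lists $[T]$ for every PAC tree $T$ of rank at most $\beta$, but whose degree is not saturated bounding.
\end{theorem}

The traps will not see an approximation to $X$. What they see is a condition, and hence the class of behaviors that are still viable for a given set in the opponent's list. If only finitely many cells are allowed to vary, that class has small rank. It therefore cannot cover a potential subtree of large rank, and the trap can move to a part of the subtree that all viable behaviors miss.

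\begin{proof}
Let $\lambda = \omega^{\beta+1}$, and let $\lhd$ be a computable well-ordering of $\omega$ of type $\lambda+1$. Let $K$ be the tree of all initial segments of the sequences
\[
0^{\langle a_0,n_0 \rangle}1 \cdots 0^{\langle a_k,n_k \rangle}1\,0^\omega,
\qquad a_0 \rhd \cdots \rhd a_k, \quad n_0,\ldots,n_k \in \omega.
\]
Each path through $K$ has finitely many ones, so $K$ is PAC. For every $b \lhd a_k$, the displayed path is a limit of paths with one further block, of the form $0^{\langle b,n \rangle}1$. By induction, its Cantor--Bendixson rank is at least the position of $a_k$ in $\lhd$. Thus $K$ has rank at least $\lambda$.

Define a trap system with $K_c = K$ for all $c$. Given $c = \sigma_{e,n}$, wait for $\varphi_e(c)$ to halt. If it does so in exactly $t$ steps, with output a string $\rho \in K$, let $\sigma_{e,n+1} = c\tau$, where $\tau$ is the leftmost extension of $\rho$ in $K$ of length $|\rho|+t+1$. Let $C$ be the set of all the strings $\sigma_{e,n}$, and let $S$ be the tree of the system. It is PAC by Proposition~\ref{prop_trap}.

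Call a condition $p$ \emph{bounded} if $T_i$ is PAC and has rank less than $\lambda$ for each $i \in F_p$. In that case all $F_p$-small functions are computable, so $F_p$ is safe.

\begin{claim}\label{claim_trap}
Let $p$ be bounded, and suppose that $\Phi^X$ is total for all $X \in [p]$. There are a $q \leq p$ with $F_q = F_p$ and a path $Z$ through $S$ such that $(\Phi^X)^{[j]} \neq Z$ for all $X \in [q]$ and all $j$.
\end{claim}

\begin{proof}
The members of the base are computable, so after restricting we may assume that the base is a singleton. Then each $H_m$ is homeomorphic to a finite product of spaces of rank less than $\lambda$, and so $\rk(H_m) < \lambda$. Let $w_m$ be the member of $W_m$ that has the leftmost possible content on every cell contained in $E_m$.

Fix a string $c$ and numbers $j$ and $m$. The class
\[
V = \{(\Phi^{Y \cup w_m})^{[j]} : Y \in H_m\}
\]
is a continuous image of $H_m$, so it is closed and has rank less than $\lambda$. Hence it does not contain all the sequences $cP$ with $P \in [K]$, and there is a $\rho \in K$ with $[c\rho] \cap V = \emptyset$. By compactness of $H_m$ and continuity of $\Phi$, there is an $\ell$ such that
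\begin{equation}\label{eq_miss}
c\rho \not\prec (\Phi^X)^{[j]} \quad \text{for all } X \in [p] \text{ with } (X \cap E_m) \res \ell = w_m \res \ell.
\end{equation}
By Remark~\ref{rem_compact}, a pair $(\rho,\ell)$ with $\rho \in K$ that satisfies \eqref{eq_miss} can be found computably from $(c,j,m)$.

Consider the following algorithm. On input $c \in C$, list the initial segments $c_0 \prec \cdots \prec c_n = c$ of $c$ that lie in $C$, and let $m_0 = 0$. For $k = 0,\ldots,n$ in turn:
\begin{itemize}
\item find a pair $(\rho_k,\ell_k)$ satisfying \eqref{eq_miss} for $(c_k,k,m_k)$;
\item choose $m_k' \geq m_k$ so that $E_{m_k'}$ has no element below $\ell_k$;
\item choose $m_{k+1}$ so that every label occurs on a cell with index in $[m_k',m_{k+1})$.
\end{itemize}
Output $\rho_n$.

Let $e$ be an index for this algorithm. It halts on every member of $C$ with output in $K$, so $\sigma_{e,n}$ is defined for all $n$. On these inputs we have $c_k = \sigma_{e,k}$, so the values $\rho_k,\ell_k,m_k,m_k'$ do not depend on $n$ and form computable sequences. The trap $Z = Z_e$ extends $\sigma_{e,k}\rho_k$ for every $k$.

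Obtain $q$ by filling each cell whose index lies in some $[m_k,m_k')$ with the leftmost path of its tree. If $X \in [q]$, then $X \cap E_{m_k}$ agrees with $w_{m_k}$ below $\ell_k$. By \eqref{eq_miss}, $(\Phi^X)^{[k]}$ does not extend $\sigma_{e,k}\rho_k$, so it differs from $Z$.
\end{proof}

We now build bounded conditions $p_0 \geq p_1 \geq \cdots$, with no concern for effectiveness. Take $p_0$ as in the proof of Theorem~\ref{thm_hif}. To obtain $p_{r+1}$, apply step $r$ of that proof to $p_r$ and the empty string, adding the label $r$ if and only if $T_r$ is PAC and has rank less than $\lambda$. If alternative (2) of Proposition~\ref{prop_total} holds for $\Phi_r$, apply Claim~\ref{claim_trap} to $\Phi_r$ as well.

By compactness there is an $X \in \bigcap_r [p_r]$. The proof of Claim~\ref{claim_lists} shows that $X$ lists $[T]$ for every PAC tree $T$ of rank less than $\lambda$. For each $r$, either $\Phi_r^X$ is partial or the sequence it codes omits a path through $S$. So $X$ does not list $[S]$, and its degree is not saturated bounding.
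\end{proof}

To apply the theorem, we need a standard boundedness property of ranks, whose proof we recall.

\begin{proposition}\label{prop_bounded}
If $I$ is a $\Sigma^1_1$ set of indices of PAC trees, then the ranks of these trees are bounded by a computable ordinal.
\end{proposition}

\begin{proof}
Given a PAC tree $T$, let $\widehat{T}$ consist of the finite sequences $(L_0,\ldots,L_{n-1})$ in which each $L_k$ is a set of $2^k$ pairwise incomparable members of $T$, and each member of $L_k$ has exactly two extensions in $L_{k+1}$ when $k+1<n$. This set is computable uniformly in $T$. It is well founded under extension, since an infinite branch would give a perfect subset of $[T]$.

Suppose that each member of the last term of such a sequence is extended by a path of Cantor--Bendixson rank at least $\alpha$. Then the sequence has rank at least $\alpha$ in $\widehat{T}$. This follows by induction, since for $\gamma<\alpha$ each such member has two incomparable extensions that are extended by paths of rank at least $\gamma$. So the rank of $\widehat{T}$ is at least $\rk([T])$.

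By Spector's boundedness theorem (see \cite{Sacks}), the ranks of a $\Sigma^1_1$ set of computable well-founded subtrees of $\omega^{<\omega}$ are bounded by a computable ordinal.
\end{proof}

Applying this to a single index, and using Proposition~\ref{prop_trees}(1) and Theorem~\ref{thm_rank}, we see that there is no analogue of the universal theory of \cite{CHHS}.

\begin{corollary}
For every complete decidable theory $\Gamma$ with all types computable, some degree decides a saturated model of $\Gamma$ without being saturated bounding.
\end{corollary}

Our last result shows that the $\Sigma^1_1$ description supplied by Proposition~\ref{prop_trees} is optimal. The pointclasses here are lightface.

\begin{corollary}\label{cor_complexity}
The class of sets of saturated bounding degree is $\Sigma^1_1$ but not $\Pi^1_1$. In particular, it is neither arithmetical nor hyperarithmetical.
\end{corollary}

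\begin{proof}
The set $P$ of indices of PAC trees is $\Pi^1_1$. Let $L(X,e)$ say that $e$ is an index of a tree and that $X$ lists the computable paths through this tree. This relation is arithmetical. By Proposition~\ref{prop_trees}, $X$ has saturated bounding degree if and only if $(\forall e)[e \in P \to L(X,e)]$, which is $\Sigma^1_1$.

Suppose that the class is also $\Pi^1_1$, so that its complement $N$ is $\Sigma^1_1$. The relation ``$e \in P$ and not $L(X,e)$'' is $\Pi^1_1$. By Kreisel's uniformization theorem (see \cite{Sacks}), it contains a $\Pi^1_1$ relation $R$ such that, for each $X \in N$, there is exactly one $e$ with $R(X,e)$. The set
\[
I = \{e : (\exists X \in N)\, R(X,e)\} = \{e : (\exists X \in N)(\forall i \neq e)\, \neg R(X,i)\}
\]
is a $\Sigma^1_1$ subset of $P$. By Proposition~\ref{prop_bounded}, some computable ordinal $\beta$ bounds the ranks of the trees with indices in $I$.

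Let $X$ be given by Theorem~\ref{thm_rank} for this $\beta$. Then $X \in N$, so $R(X,e)$ holds for some $e \in I$, and $L(X,e)$ fails. But $X$ lists the paths through every PAC tree of rank at most $\beta$, a contradiction.
\end{proof}

Two questions remain. By Theorem~\ref{thm_low2} and Proposition~\ref{prop_ce}, a degree as in (1) could be neither low$_2$ nor c.e.

\begin{question}\
\begin{enumerate}
\item Is there a saturated bounding degree below $\0'$ that is neither high nor PA?
\item Is the set of $e$ such that $\Phi_e^{\emptyset''}$ is total and has saturated bounding degree $\Sigma^1_1$-complete?
\end{enumerate}
\end{question}

\end{document}
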